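# Proof of chaos driven by zero-point noise in the dissipative double well

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum Duffing equations of Liu and Schieve describe the centroid and width of a wave packet in a double well, with damping $\gamma$ and no drive except the noise of the bath. Their chaotic behavior has been known only from simulation. We prove that at weak damping almost every trajectory has the same Lyapunov exponents, that the largest is at least $c\gamma^{1/3}$, and that the Lyapunov dimension is $4-O(\gamma^{2/3})$. The zero-point noise is treated exactly, with its long memory and without a cutoff. The result holds at every temperature and for all wells, apart from one value of a dimensionless parameter.

---

A damped classical particle with no drive comes to rest. A particle coupled to a quantum bath keeps fluctuating even at zero temperature, and one may ask whether these fluctuations alone can sustain chaos. Liu and Schieve [1] added Ohmic damping and bath noise to the wave-packet equations of Pattanayak and Schieve [2]. For one set of parameters they found numerically a positive Lyapunov exponent and a dimension close to four. Baud *et al.* [3] recently saw noise-induced chaos in simulations of the dissipative Dicke model.

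The rigorous results closest to this problem concern white noise. Following Baxendale and Goukasian [4], Baxendale [5] proved that the exponent of the classical single-well Duffing oscillator is asymptotic to a positive multiple of $\gamma^{1/3}$. Kalgi and Punshon-Smith [6] obtained the same law for an Euler triad. In both cases the undamped motion is integrable and the stationary law is explicit. Lam and Kurchan [7] derived this scaling formally for integrable systems, including colored noise. Without integrability, Bedrossian, Blumenthal and Punshon-Smith [8] proved $\lambda_1/\gamma\to\infty$ for a class of hypoelliptic fluid models; see also Ref. [9]. None of these theorems applies to the equations of Ref. [1], where the noise has correlation $-1/t^2$, only one of two degrees of freedom is forced, and the stationary law is unknown.

In this paper we prove a lower bound of order $\gamma^{1/3}$ for those equations, with no assumption of integrability. We use the relation between exponents and entropy [8,10], the forward-backward decomposition of Lyons and Zheng [11], an integral fluctuation relation [12], and Moser's logarithmic estimate [13]. The main work is to control the stationary law uniformly in $\gamma$. For white noise, uniform positivity estimates were obtained in Ref. [14].

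Let $Q$ be the centroid and $R=\sqrt{\hbar\mu}$ the width of the packet. Equations (7) of Ref. [1] become

$$\ddot Q+\gamma\dot Q=-U_Q+\eta(t),\qquad \ddot R+\gamma\dot R=-U_R, \tag{1}$$

$$U=-\frac a2(Q^2+R^2)+\frac{\hbar^2}{8R^2}+\frac b4(Q^4+6Q^2R^2+3R^4).$$

The noise is centered and Gaussian, with

$$\langle\eta(t)\eta(0)\rangle=\frac\gamma\pi\int_0^\infty S(\omega)\cos\omega t\,d\omega,\qquad S(\omega)=\int_{[0,\infty)}\frac{\omega^2}{\omega^2+\nu^2}\,m(d\nu). \tag{2}$$

We allow any positive measure $m\ne0$ with $\int m(d\nu)/(1+\nu^2)<\infty$. The zero-point spectrum $S=\hbar|\omega|$ of Ref. [1] corresponds to $m=(2\hbar/\pi)d\nu$. The thermal spectrum $\hbar\omega\coth(\hbar\omega/2k_BT)$ corresponds to masses $2k_BT$ at $\nu=0$ and $4k_BT$ at each positive Matsubara frequency.

To realize (2), let $W$ be white noise of intensity $m(d\nu)dt$, and let $dy_\nu=-\nu y_\nu dt+dW_\nu$, with $y_\nu$ stationary for $\nu>0$. Sums over $\nu$ are understood as Wiener integrals. Choose $\nu_0>0$ with $m([0,\nu_0])>0$, and separate slow and fast modes:

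$$dZ=\sum_{\nu\le\nu_0}dy_\nu,\qquad dA=\sum_{\nu>\nu_0}y_\nu\,dt,\qquad \eta=\sqrt\gamma\,(\dot Z+\ddot A).$$

Both $Z$ and $A$ are continuous, and their derivatives have bounded spectral densities. The process $A$ has zero quadratic variation, because

$$\mathbb E(A_t-A_0)^2\le\int_{\nu>\nu_0}\min(t^2/2\nu,\;t/\nu^2)\,m(d\nu)=o(t).$$

Without a cutoff $\dot Q$ is only a distribution, so we use $p=\dot Q-\sqrt\gamma\dot A$ and $\Pi=\dot R$. This does not affect the linearized equations. For $x=(Q,R,p,\Pi)$ in $M=\{R>0\}$,

$$dx=F(x)\,dt+\sqrt\gamma\,d\xi,\qquad \xi=(A,0,Z-\gamma A,0). \tag{3}$$

Here $F$ is the Hamiltonian field of $H=(p^2+\Pi^2)/2+U$, minus $\gamma(0,0,p,\Pi)$. We write $\phi_t$ for the flow of (3) and $\Phi_t$ for the Hamiltonian flow. The bath state $Y_t=(y_\nu(t))_{\nu>0}$ is an ergodic Markov process, whose law we call $\mathbb P_Y$. Thus $z_n=(x_n,Y_n)$, at integer times, is a Markov chain.

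**Theorem.** *Let $a,b,\hbar>0$, and suppose that*

$$b\hbar a^{-3/2}\ne\tfrac23s_*(s_*-1)^{-3/2}\approx0.242,\qquad s_*=4+2\sqrt{10}.$$

*There are $c,\gamma_0>0$ such that the following holds for $0<\gamma<\gamma_0$. The chain $z_n$ has exactly one stationary law absolutely continuous with respect to $dx\,d\mathbb P_Y$. For almost every initial point and almost every noise realization, the Lyapunov exponents exist and equal those of this law. The largest exponent and the Kaplan–Yorke dimension satisfy*

$$\lambda_1\ge c\gamma^{1/3},\qquad D_f=4-\frac{2\gamma}{\lambda_1+\gamma}. \tag{4}$$

The well simulated in Ref. [1] has $b\hbar a^{-3/2}\approx0.126$, so it satisfies the hypothesis.

The proof has five steps: (i) the energy is bounded uniformly in $\gamma$; (ii) concentration of the law forces a large exponent; (iii) no region is avoided, and the stationary law is unique; (iv) there are sheared invariant tori; (v) near these tori the tangent direction concentrates.

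Throughout, $\gamma$ is small, and $C,c$ are independent of $\gamma$ and of the initial law. Let $\Lambda$ be the product of Lebesgue measure for $x_0$ and the law of the noise. We use the same letter for $dx\,d\mathbb P_Y$, and write $\Lambda_K$ for its restriction to $x\in K$. An initial law $\mathbb P_g=g(z_0)\Lambda$ is *admissible* if $g$ is bounded and has compact support in $x$.

A bar denotes an average over $n=1,\dots,N$ under such a law. Statements with a bar hold for all $N$ beyond a threshold that may depend on $\gamma$ and $g$. By the mean ergodic theorem, the averaged law of the noise seen from time $n$ converges in variation to its stationary law.

**(i)** We begin with the noise and the energy. Put $d\check W_\nu=dW_\nu-2\nu y_\nu dt$. The modes are reversible, and $\check W$ is the white noise that drives them backward in time. Its increments before $t$ are therefore independent of $Y_t$ and of the noise after $t$. Since $dy_\nu=(dW_\nu+d\check W_\nu)/2$ and $y_\nu dt=(dW_\nu-d\check W_\nu)/2\nu$, we have

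$$\xi=\beta+\check\beta. \tag{5}$$

Here $\beta$ and $\check\beta$ are Brownian motions in the $(Q,p)$ plane, built from $W$ and $\check W$ respectively, with covariances bounded uniformly in $\gamma$.

Add a constant to $U$ so that $\min H=1$. Then $|Q|,R\le CH^{1/4}$ and $|p|,|\Pi|,1/R\le CH^{1/2}$. For large $C_0$ the function

$$\mathcal V=H+\tfrac\gamma2[Qp+(R-1)\Pi]+C_0$$

is comparable to $H$. Because $QU_Q+(R-1)U_R\ge U-C$,

$$F\cdot\nabla\mathcal V\le\gamma(C-cH),\qquad |\partial_Q\mathcal V|+|\partial_p\mathcal V|\le CH^{3/4}. \tag{6}$$

For $k\ge1$ let $X_t=\sqrt\gamma\int_{-\infty}^te^{-k(t-t')}d\xi_{t'}$. Then $\tilde x=x-X$ solves $\dot{\tilde x}=F(\tilde x+X)+kX$. As $X$ does not move $R$, the singular force cancels from $F(\tilde x+X)-F(\tilde x)$. This difference is $O(|X|)$ in the $Q$ entry, zero in the $R$ entry, and $O(|X|H^{1/2}+|X|^3)$ in the momenta. Hence, along $\tilde x$,

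$$|\dot H|\le C_k(1+|X|)^3H,\qquad \dot{\mathcal V}\le(C|X|-c\gamma)\mathcal V+C_{k,\gamma}(1+|X|)^6. \tag{7}$$

The first bound shows that $\phi_t$ is a global flow of diffeomorphisms of $M$. Its Jacobian is $e^{-2\gamma t}$.

The variance of $X$ is $O(1/k)$ and its spectral density is $O(1/k^2)$. Gaussian concentration gives $\mathbb E\exp(j\int_0^t|X|)\le\exp(C_jt/\sqrt k)$. Taking $k$ large in the second bound of (7), we obtain

$$\sup_{t\ge0}\mathbb E_gH(x_t)^j<\infty\quad\text{for fixed }\gamma,\,g,\,j. \tag{8}$$

To get a bound uniform in $\gamma$, take $f=\sqrt{\mathcal V}$. We claim that

$$f(x_t)-f(x_0)=\int_0^tF\cdot\nabla f\,dt'+\sqrt\gamma\int_0^t\nabla f\cdot d\beta+\sqrt\gamma\int_0^t\nabla f\cdot d\check\beta, \tag{9}$$

where the last integral is a backward Itô integral. It is well defined because the Jacobian is constant. Under $\Lambda$, the endpoint $x_t$ is distributed as $e^{2\gamma t}dx$ independently of the noise, and earlier points are functions of it and of the noise in between.

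The Riemann sums in (9) differ from the trapezoidal sums of the chain rule by a covariation of $\nabla f(x)$ with $\check\beta-\beta$. This covariation vanishes. Up to terms of zero quadratic variation, $x$ is a Brownian motion built from the slow modes and $\check\beta-\beta$ is one built from the fast modes. This proves (9).

By (6), $F\cdot\nabla f\le\gamma(C-cH^{1/2})$ and $|\partial_Qf|^2+|\partial_pf|^2\le CH^{1/2}$. The backward exponential supermartingale gives, for $\epsilon>0$,

$$\int\exp\Big[-2\gamma t-H(x_t)+\epsilon\sqrt\gamma\int_0^t\nabla f\cdot d\check\beta-C\epsilon^2\gamma\int_0^tH^{1/2}dt'\Big]d\Lambda\le\int e^{-H}dx .$$

Since $g$ is bounded, Jensen's inequality and (8) yield

$$\sqrt\gamma\,\mathbb E_g\!\int_0^t\nabla f\cdot d\check\beta\le\frac{2\gamma t}\epsilon+C\epsilon\gamma\,\mathbb E_g\!\int_0^tH^{1/2}dt'+O(1)$$

as $t\to\infty$. The forward integral in (9) has mean zero. Fixing $\epsilon$ small, we find

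$$\limsup_{t\to\infty}\frac1t\,\mathbb E_g\int_0^tH^{1/2}dt'\le C. \tag{10}$$

By (7), the ratio $H(x_n)/H(x_t)$ for $n\le t\le n+1$ is bounded by a stationary function of the noise, whose law is tight uniformly in $\gamma$. The averaged laws of $x_n$ are therefore tight, uniformly in $\gamma$ and $g$.

We also need a discrete form of (5). Let $\mathcal N_n$ be one plus the oscillations of $\xi$ and $\beta$ on $[n,n+1]$. It has Gaussian tails. The time-one map depends smoothly on $x$, on $\gamma$ and on the path $\sqrt\gamma\xi$. On compact sets, when $\sqrt\gamma\mathcal N_0\le c$, Taylor's formula gives

$$\phi_1(x)=\Phi_1(x)+\sqrt\gamma\int_0^1D\Phi_{1-t}(\Phi_tx)\,d\xi_t+O(\gamma\mathcal N_0^2). \tag{11}$$

The same holds after differentiation in $x$ or along a fixed direction of the path.

For smooth $\varphi(x,t)$ with compact support in $x$, put $\Xi_n=\int_0^1\varphi(x_n,t)\,d\xi_{n+t}$ and

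$$\Xi_n^+=\int_0^1\varphi(x_n,t)\,d\beta_{n+t},\qquad \Xi_n^-=\int_0^1\varphi(\Phi_{-1}x_{n+1},t)\,d\check\beta_{n+t}.$$

Then (11) gives

$$|\Xi_n-\Xi_n^+-\Xi_n^-|\le C\sqrt\gamma\,\mathcal N_n^2, \tag{12}$$

and this bound is trivial if $\sqrt\gamma\mathcal N_n>c$. The left side vanishes unless $x_n$ or $x_{n+1}$ lies in a fixed compact set.

Under $\Lambda$, the $\Xi_n^+$ are forward martingale differences, orthogonal to functions of $z_n$. The $\Xi^-_n$ are backward martingale differences, orthogonal to functions of $z_{n+1}$. Doob's inequality and (12) give

$$\int\max_{n\le\tau}\Big|\sum_{j<n}\Xi_j\Big|^2d\Lambda\le C\tau\qquad(\tau\le1/\gamma). \tag{13}$$

**(ii)** We next isolate a part of the noise that has no memory. For $\psi\in C_c^\infty(0,1)$, adding $(\dot\psi+\nu\psi)dt$ to $dW_\nu$ for every slow mode adds $\psi$ to these modes. It therefore adds a multiple of $\psi$ to $Z$ and changes nothing outside $(0,1)$.

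Take finitely many such shifts, orthonormalized in $L^2(m\times dt)$, together with their translates to each interval $(n-1,n)$, $n\ge1$. The components of $W$ along them are independent standard Gaussian vectors $\zeta_n$. They are independent of the $\sigma$-field $\mathcal G$ generated by the rest of $W$. Every $Y_n$ is $\mathcal G$-measurable, and

$$x_n=\Psi_{\zeta_n}(x_{n-1}).$$

Here $\Psi_\zeta$ is the time-one map for a $\mathcal G$-measurable path with $\sum_j\zeta^j\psi_j$ added to $Z$. The $\psi_j$ may be chosen to span any given finite-dimensional space, and each application below uses its own choice.

Let $\mathcal I_n$ be the mutual information of $x_n$ and $\zeta_n$ given $\mathcal G$. The conditional differential entropy satisfies

$$h(x_n|\mathcal G)=h(x_{n-1}|\mathcal G)-2\gamma+\mathcal I_n .$$

It is finite initially and at most $\mathbb E_gH(x_n)+C$, which is bounded by (8).

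The same argument applies to $\hat x_n=(x_n,v_n/|v_n|)$ on $\hat M=M\times S^3$. Here $v_n=D\phi_nv_0$, with $v_0$ independent and uniform on the sphere. The one-step Jacobian is now $e^{-4\gamma}(|v_{n-1}|/|v_n|)^4$. Summing over $n$ gives

$$\overline{\mathcal I}\le3\gamma\ \text{ on }M,\qquad \overline{\mathcal I}\le5\gamma+4\limsup_{n\to\infty}\frac1n\,\mathbb E_g\log\|D\phi_n\|\ \text{ on }\hat M. \tag{14}$$

Small information prevents concentration. To see this, define the vector fields

$$V_\psi(\Phi_1x)=\int_0^1D\Phi_{1-t}(\Phi_tx)\,\partial_p\;\dot\psi(t)\,dt,\qquad V_j=V_{\psi_j},$$

and denote their lifts to $\hat M$ by the same letters. For $\zeta,\zeta'$ in the unit ball let $G=\Psi_{\zeta'}\circ\Psi_\zeta^{-1}$.

Call an interval *regular* if its $\mathcal G$-measurable path oscillates by at most $\gamma^{-1/8}$. This fails with stationary probability $O(\gamma)$. On a regular interval, (11) gives

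$$G=\mathrm{id}+\sqrt\gamma\sum_j(\zeta'^j-\zeta^j)V_j+O(\gamma^{3/4})$$

on compact sets, with derivatives. Iterating $l$ times, with $r=l\sqrt\gamma\le r_0$ small, gives

$$G^l(x)=x+r\sum_j(\zeta'^j-\zeta^j)V_j(x)+O(r^2+r\gamma^{1/4}), \tag{15}$$

together with the corresponding formula for the derivative in $\zeta'$.

Let $f$ be a smooth map from $M$ or $\hat M$ to $\mathbb R^d$, such that the matrix $(V_jf)$ has rank $d$ on a compact set $K$. For $x$ near $K$, the map $\zeta'\mapsto[f(G^lx)-f(x)]/r$ is $C^1$-close to an affine surjection. Hence, for any $x$ and any Borel set $E$, the set of $\zeta'$ with $G^lx\in K\cap f^{-1}E$ has measure at most $Cr^{-d}|E|$.

Let $\rho$ be the law of $x_n$ (or $\hat x_n$) given $\mathcal G$, and let $\rho_\zeta$ be its law given also $\zeta_n=\zeta$. Since $G_*\rho_\zeta=\rho_{\zeta'}$, we have in total variation

$$\|G^l_*\rho-\rho\|\le l\big(\|\rho-\rho_\zeta\|+\|\rho-\rho_{\zeta'}\|\big).$$

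Pinsker's inequality bounds the mean of $\|\rho-\rho_\zeta\|$ by $\sqrt{\mathcal I_n/2}$. Average over $\zeta,\zeta'$ in the unit ball, where the Gaussian density is bounded below. For $\mathcal G$-measurable sets $E_n$ and $\sqrt\gamma\le r\le r_0$, we obtain

$$\overline{\mathbb P}\big(x_n\in K\cap f^{-1}E_n\big)\le Cr^{-d}\,\overline{\mathbb E}|E_n|+Cr\sqrt{\overline{\mathcal I}/\gamma}+C\gamma. \tag{16}$$

The same inequality holds for $\hat x_n$.

We must find where the $V_\psi$ span. By symplectic duality, a covector annihilating all of them corresponds to a solution of the linearized Hamiltonian equations with $\int\delta Q\,\dot\psi\,dt=0$ for all $\psi$. By analyticity, $\delta Q$ is then constant for all time. Let $\Sigma$ be the set of points whose orbit carries a nonzero solution of this kind. It is closed and invariant. The solution dual to $dQ$ has $\delta\dot Q\ne0$, so at every point some $V_\psi Q$ is nonzero.

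Off the invariant plane $Q=p=0$, the equation $U_{QQ}\delta Q+U_{QR}\delta R=0$ forces

$$\delta R=w\,\delta Q,\qquad w=\frac{a'-Q^2-R^2}{2QR},\qquad a'=\frac a{3b}.$$

Thus the $V_\psi$ span at least three dimensions there. On $\Sigma$, where $Q\neq0$, the expression $\ddot w+U_{RR}w+U_{QR}$ and its time derivative both vanish. They are polynomials of degrees two and three in the momenta. With $p=\alpha_1Q$ and $\Pi=\alpha_2R$, their leading forms are nonzero multiples of

$$\mathcal C_2=(\alpha_1-\alpha_2)(R^2\alpha_1-Q^2\alpha_2)-a'(\alpha_1^2+\alpha_1\alpha_2+\alpha_2^2),$$

$$\mathcal C_3=(\alpha_1-\alpha_2)(R^2\alpha_1^2-Q^2\alpha_2^2)-a'(\alpha_1+\alpha_2)(\alpha_1^2+\alpha_2^2).$$

These satisfy

$$\mathcal C_3-\alpha_2\mathcal C_2=\alpha_1[R^2(\alpha_1-\alpha_2)^2-a'\alpha_1^2],\qquad \mathcal C_3-\alpha_1\mathcal C_2=\alpha_2[Q^2(\alpha_1-\alpha_2)^2-a'\alpha_2^2].$$

A common nonzero complex root therefore requires $Q^2$, $R^2$ or $(Q\pm R)^2$ to equal $a'$. Off these lines and the line $Q=0$, Bézout's theorem leaves finitely many momenta over each $(Q,R)$. This part of $\Sigma$ lies in a semialgebraic set of dimension at most two.

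An orbit in $\Sigma$ either meets that set at a rational time, or stays on one line with velocity parallel to it. So $\Sigma$ is covered by countably many submanifolds of dimension at most two. In particular it is a null set, and $M\setminus\Sigma$ is connected.

It follows also that $\Sigma$ is covered by countably many pieces of level sets $\{f=0\}$ on which some $V_\psi f\ne0$. Consider any weak limit of averaged laws of $x_n$ as $\gamma\to0$. By (14) and (16) with $d=1$, it gives each piece mass at most $C\delta/r+Cr$, for all small $\delta$ and $r$. It therefore gives $\Sigma$ mass zero. Together with tightness, this shows that for each $\epsilon>0$ one compact set $K\subset M\setminus\Sigma$ carries all but $\epsilon/2$ of the averaged law, for all small $\gamma$ and all admissible $g$.

On this $K$ apply (16) with $f=\mathrm{id}$ and $r$ small. For $E_n$ take the section of a Borel set $B$ at $Y_n$, intersected with $K$. We obtain, uniformly in $B$,

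$$\overline{\mathbb P}(z_n\in B)\le C_\epsilon\Lambda_K(B)+\epsilon. \tag{17}$$

**(iii)** We now derive the opposite kind of estimate. Let $\mathsf P$ be the transition operator of $z_n$. For a Borel set $B$ and $1\le L\le1/\gamma$, put

$$u=\gamma\sum_{n\ge0}(1-\gamma)^n\mathsf P^n1_B,\qquad \ell=\log(u+e^{-L}),$$

so that $|\ell|\le L$. We claim that for every compact $K\subset M\setminus\Sigma$,

$$\int_Be^{-\ell}d\Lambda_K\le CL,\qquad \mathbb E\int_{K\times K}|\ell(x,Y)-\ell(x',Y)|\,dx\,dx'\le C\sqrt L, \tag{18}$$

where $C$ does not depend on $B$ or $L$.

Let $\Delta=\ell(z_1)-\ell(z_0)$. Since $(1-\gamma)\mathsf Pu=u-\gamma1_B$,

$$\mathbb E[e^\Delta-1-\Delta\,|\,z_0]+\gamma1_Be^{-\ell}\le2\gamma-\mathbb E[\Delta\,|\,z_0]. \tag{19}$$

Integrate this against $\chi=\chi_1(H)^2$, where $\chi_1$ is a smooth cutoff equal to one on a large sublevel set. The constant Jacobian gives

$$-\int\chi(x_0)\Delta\,d\Lambda=\int[\chi(x_1)-\chi(x_0)]\,\ell(z_1)\,d\Lambda+O(\gamma L).$$

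By (11), $\chi(x_1)-\chi(x_0)=\sqrt\gamma\,\Xi_0+O(\gamma\mathcal N_0^2)$, with $\varphi(x,t)=\nabla\chi(\Phi_tx)$. Now use (12). The term $\Xi_0^-$ is orthogonal to $\ell(z_1)$, and $\Xi_0^+$ is orthogonal to $\ell(z_0)$. Hence

$$-\int\chi\Delta\,d\Lambda=\sqrt\gamma\int\Xi_0^+\Delta\,d\Lambda+O(\gamma L).$$

Conservation of $H$ gives $|\Xi_0^+|\le C\sqrt\chi\,\mathcal N_0$. So, on the support of $\chi$,

$$\sqrt\gamma\,|\Xi_0^+\Delta|\le\tfrac18\chi\min(\Delta^2,|\Delta|)+C\gamma\mathcal N_0^2(1+|\Delta|).$$

Since $e^\Delta-1-\Delta\ge\frac14\min(\Delta^2,|\Delta|)$, the first term is absorbed in (19). This proves the first part of (18). It also gives $\int\chi\min(\Delta^2,|\Delta|)\,d\Lambda\le C\gamma L$, and hence

$$\int\chi|\Delta|\,d\Lambda\le C\sqrt{\gamma L}.$$

Compare two independent values of $\zeta_1$ in this last bound, keeping $\mathcal G$ fixed. On regular intervals, the mean $L^1$ norm of $\ell(G\,\cdot,Y_1)-\ell(\cdot,Y_1)$ on a neighborhood of $K$ is at most $C\sqrt{\gamma L}$. As $G$ preserves volume, $l=\lfloor r_0/\sqrt\gamma\rfloor$ iterations give the bound $C\sqrt L$ for $G^l$.

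By (15) and the inverse function theorem, when $|\zeta|\le1/2$ the law of $G^l(x)$ under uniform $\zeta'$ dominates a multiple of Lebesgue measure on a ball of fixed radius about $x$. This proves the second part of (18) for nearby $x,x'$; irregular intervals contribute only $C\gamma L$. A finite chain of overlapping balls in the connected set $M\setminus\Sigma$ completes the proof of (18).

The stationary law can now be constructed. Krengel's theorem [15] states that, for a positive contraction of $L^1$, Cesàro averages converge in measure on sets of finite measure to an invariant function. Thus the averaged densities $\bar g_N$ of $z_n$ converge to an invariant $g_*$.

From here on fix $K$ by (17) with $\epsilon=1/8$. Apply (17) to the union of $\{x\notin K\}$ and $\{\bar g_N>C_1\}$, with $C_1$ large. It gives $\int\min(\bar g_N,C_1)\,d\Lambda_K\ge3/4$, so $\int g_*\,d\Lambda\ge3/4$. An absolutely continuous stationary law therefore exists.

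If there were two, there would be two mutually singular ones, carried by disjoint absorbing sets $B_1,B_2$. Start in $B_i$, and apply (17) to the part of $B_i$ whose sections in $K$ have volume at most $\alpha=1/(8C_{1/8})$. It shows that the section of $B_i$ exceeds $\alpha$ with $\mathbb P_Y$-probability at least $3/4$. For $B=B_1$ we have $u=1$ on $B_1$ and $u=0$ on $B_2$. Then (18) gives $\alpha^2L/2\le C\sqrt L$, which is false for a large fixed $L$. The law is thus unique, and hence ergodic. Call its density $g_\infty$.

By Fatou's lemma, every admissible law enters the absorbing set $\{g_\infty>0\}$ with probability at least $3/4$. Suppose that the probability of never entering were positive on a non-null set. By Lévy's zero-one law it would then exceed $1/2$ on a non-null set, and starting there gives a contradiction. So almost every trajectory enters.

We have $\|DF\|\le CH^2$, and (8) passes to $g_\infty$ by Fatou's lemma. Oseledets' theorem therefore gives the same exponents for almost every trajectory. They agree with those in the variables of Ref. [1], since the change of variables distorts tangent vectors by at most a power of $H$.

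From now on take an admissible $g$ bounded by a multiple of $g_\infty$. Convergence in $L^1$ in the subadditive ergodic theorem turns (14) into

$$\overline{\mathcal I}\le4\lambda_1+5\gamma\quad\text{on }\hat M. \tag{20}$$

**(iv)** The shear comes from a minimum of $U$ at $Q=0$, $R=R_0$, where $4R_0^4(3bR_0^2-a)=\hbar^2$. Put $\Omega^2=3bR_0^2-a$ and $s=3bR_0^2/\Omega^2>1$. Then

$$b\hbar a^{-3/2}=\tfrac23s(s-1)^{-3/2},$$

which is strictly decreasing in $s$. Measure length in units of $R_0$ and time in units of $1/\Omega$. With $R=1+q$ and $\sigma^2=4+2s$, the potential is, up to a constant and through fourth order,

$$\tfrac12Q^2+\tfrac12\sigma^2q^2+sQ^2q+(s-2)q^3+\tfrac s{12}Q^4+\tfrac s2Q^2q^2+\tfrac{10+s}4q^4 .$$

The Hamiltonian is even in $(Q,p)$, and $\sigma>2$, so no resonant term of order three or four occurs.

Let $A_1^2=2I_1$ and $A_2^2=2I_2/\sigma$ be the squared amplitudes in terms of the actions. The quartic Birkhoff term is the average of the quartic potential plus the second-order response to the cubic one:

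$$\begin{aligned}
H_4={}&\frac{sA_1^4}{32}+\frac{sA_1^2A_2^2}8+\frac{3(10+s)A_2^4}{32}-\frac{[sA_1^2+3(s-2)A_2^2]^2}{8\sigma^2}\\
&-\frac{s^2A_1^4}{16(\sigma^2-4)}+\frac{3(s-2)^2A_2^4}{16\sigma^2}+\frac{s^2A_1^2A_2^2}{2(\sigma^2-4)}\\
={}&\frac s{8\sigma^2}\big[-sA_1^4+24A_1^2A_2^2+6(8-s)A_2^4\big].
\end{aligned}$$

Its Hessian determinant in the actions is a positive multiple of $s^2-8s-24$. This vanishes only at the excluded value $s=s_*$.

We use the KAM theorem in Pöschel's smooth form [16]. Near an elliptic equilibrium of an analytic Hamiltonian with a nondegenerate fourth-order normal form, there is a smooth chart $(J,\vartheta)$, with $\vartheta\in\mathbb T^2$, in which

$$\dot J=0,\qquad\dot\vartheta=J$$

for all $J$ in a compact set of positive measure.

At density points of this set, the Hamiltonian field and $(0,J)$ agree to infinite order. Almost every such torus is minimal, and so almost every one avoids the closed invariant null set $\Sigma$. Choose a compact set $\mathcal K$ of positive measure whose tori have both properties, and let $\mathcal T$ be their union. Enlarge $K$ to contain $\mathcal T$.

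Let $\mathcal Z\subset\hat M$ be the compact set of unit vectors tangent to these tori. The function $f(x,v)=dH_x(v)/|v|$ vanishes on $\mathcal Z$. Since

$$(V_\psi H)(\Phi_1x)=\int_0^1p(\Phi_tx)\,\dot\psi(t)\,dt,$$

we have $V_\psi f=\int\delta p\,\dot\psi\,dt$ on $\mathcal Z$. If this vanished for every $\psi$, then $\delta p=\delta\dot Q$ would be constant. Vectors tangent to the tori stay bounded, so $\delta Q$ would be constant and $x$ would lie in $\Sigma$. Therefore (16) applies to $f$, with $d=1$, on a compact neighborhood $\hat K$ of $\mathcal Z$.

**(v)** It remains to show that $f$ concentrates. Let $\tau=\lfloor\epsilon\gamma^{-1/3}\rfloor$, with $\epsilon$ to be fixed. In the chart write $v=(\delta J,\delta\vartheta)$ with norm $|\delta J|+|\delta\vartheta|$, and put $\mathsf Sv=(0,\delta J)$ and $d_n=\mathrm{dist}(J_n,\mathcal K)$. If $\mathcal N_n\le\gamma^{-1/8}$ and $d_n$ is small, (11) gives

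$$\begin{aligned}
J_{n+1}&=J_n+\sqrt\gamma\,\Xi_n+O(\gamma^{3/4}+d_n^3),\\
v_{n+1}&=\big[1+\mathsf S+\sqrt\gamma\,\Xi_n'+O(\gamma^{3/4}+d_n^3)\big]v_n .
\end{aligned} \tag{21}$$

The entries of $\Xi_n$ and $\Xi_n'$ have the form considered in (13), with coefficients cut off outside a neighborhood of $\mathcal T$.

Call a trajectory starting in $\mathcal T$ *good* if $\mathcal N_n\le\gamma^{-1/8}$ for all $n<\tau$, and all partial sums of $\sqrt\gamma\,\Xi_n$ and $\sqrt\gamma\,\Xi_n'$ up to time $\tau$ have norm at most $10^{-3}/\tau$. By (13), the other trajectories starting in $\mathcal T$ have $\Lambda$-measure at most

$$C\gamma\tau^3+o(1)\le C\epsilon^3 .$$

On a good trajectory, induction gives $d_n\le1/\tau$. The remainder terms in (21) then sum to $o(1/\tau)$.

For any $v_0\ne0$ put

$$\mathcal W_n=|\delta\vartheta_n|+\tau|\delta J_n|,\qquad \mathcal W=\max_{n\le\tau}\mathcal W_n .$$

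Since $\tau\sqrt\gamma\,|\Xi_n'|\le C\tau\gamma^{3/8}\to0$, we have $\sum_{n<\tau}|v_{n+1}-v_n|\le(1+o(1))\mathcal W$. Summation by parts in (21) yields

$$\Big|v_n-v_0-\sum_{j<n}\mathsf Sv_j\Big|\le0.003\,\mathcal W/\tau .$$

Consequently

$$\tau|\delta J_n-\delta J_0|\le0.003\,\mathcal W,\qquad|\delta\vartheta_n-\delta\vartheta_0-n\,\delta J_0|\le0.006\,\mathcal W,$$

and so $\mathcal W\le3\mathcal W_0$.

For at least half of the $n\in[1,\tau]$ we have $|\delta\vartheta_0+n\,\delta J_0|\ge\mathcal W_0/15$. This is immediate if $\tau|\delta J_0|\le|\delta\vartheta_0|/2$. Otherwise $\tau|\delta J_0|\ge\mathcal W_0/3$, and the exceptional $n$ lie in an interval of length $2\tau/5$. For the remaining $n$,

$$|\delta\vartheta_n|\ge\mathcal W_0/30\ge\tau|\delta J_n|/90 .$$

Thus, on a good trajectory and whatever the initial vector, $\hat x_n$ is within $C/\tau$ of $\mathcal Z$ for at least half of the times up to $\tau$.

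Let $B$ be the set of $(x,Y)$, with $x\in\mathcal T$, from which the trajectory is good with probability at least $1/2$. Its complement in $\{x\in\mathcal T\}$ has measure at most $C\epsilon^3$. Apply (18) to this $B$. The first part, together with $|\ell|\le1+\log L+e^{-\ell}/L$, gives

$$\int|\ell|\,d\Lambda_{\mathcal T}\le C(1+\log L+\epsilon^3L).$$

The second part then gives $\int|\ell|\,d\Lambda_K\le C(\sqrt L+\epsilon^3L)$. Hence

$$\Lambda_K(u\le e^{-L})\le C(L^{-1/2}+\epsilon^3).$$

Fix $L$ large and $\epsilon$ small, independently of $\gamma$, so that (17) gives $\overline{\mathbb P}(u(z_n)\le e^{-L})\le1/2$. The time averages of $u$ and $1_B$ differ by $O(1/\gamma N)$. So $\overline{\mathbb P}(z_n\in B)\ge e^{-L}/3$. By the Markov property and the preceding paragraph,

$$\overline{\mathbb P}\big(\hat x_n\in\hat K,\ |f(\hat x_n)|\le C/\tau\big)\ge e^{-L}/13 .$$

Compare this with (16) and (20), taking $r=C_1/\tau$:

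$$\frac{e^{-L}}{13}\le\frac C{C_1}+\frac{CC_1}\tau\sqrt{\frac{4\lambda_1+5\gamma}\gamma}+C\gamma .$$

For a large fixed $C_1$ this gives $4\lambda_1+5\gamma\ge c\gamma\tau^2$. Since $\tau$ is of order $\gamma^{-1/3}$, the bound on $\lambda_1$ in (4) follows.

Finally, $\phi_t$ multiplies the symplectic form by $e^{-\gamma t}$. The exponents therefore pair as $\lambda_1+\lambda_4=\lambda_2+\lambda_3=-\gamma$, a symmetry due to Dressler [17]. As $\lambda_1>\gamma$, the Kaplan–Yorke dimension is $3+(\lambda_1-\gamma)/(\lambda_1+\gamma)$. This completes the proof.

In summary, zero-point noise alone makes the weakly damped quantum Duffing equations chaotic for almost every initial point and realization. The bound has the same order as the exact white-noise law for integrable oscillators [5,6], although it uses neither integrability nor an explicit stationary density. Inserting the values $\lambda_1=0.1245$ and $\gamma=0.002$ of Ref. [1] into (4) gives $D_f=3.968$, the dimension reported there.

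Several limits of the result should be stated. The constants $c$ and $\gamma_0$ are not computed, so the particular damping $\gamma=0.002$ is not certified. The power $1/3$ is a lower bound, and a chaotic sea of positive volume could make the exponent larger. The excluded parameter value is where the twist determinant vanishes, and we have not treated it. The class (2) contains the cutoff-free noise of Ref. [1] and cutoffs obtained by truncating $m$, but not a finite exponential cutoff. Lastly, the theorem concerns the wave-packet equations (1), and does not address how long they approximate the full quantum evolution.

---

[1] W. V. Liu and W. C. Schieve, Phys. Rev. Lett. **78**, 3278 (1997); arXiv:chao-dyn/9703012.

[2] A. K. Pattanayak and W. C. Schieve, Phys. Rev. Lett. **72**, 2855 (1994).

[3] I. Baud, T. Ray, M. Prasad, M. Kulkarni and C. Aron, arXiv:2606.18340.

[4] P. H. Baxendale and L. Goukasian, Ann. Probab. **30**, 101 (2002). The rescaling of a perturbed shear, which also underlies step (v), is due to M. A. Pinsky and V. Wihstutz, Stochastics **25**, 43 (1988).

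[5] P. H. Baxendale, arXiv:2606.11389.

[6] K. Kalgi and S. Punshon-Smith, arXiv:2612.22883.

[7] K.-D. Nguyen Thu Lam and J. Kurchan, arXiv:1305.4503.

[8] J. Bedrossian, A. Blumenthal and S. Punshon-Smith, Invent. Math. **227**, 429 (2022).

[9] Z. Liu, Z. Liu and L. Zhang, arXiv:2612.31843.

[10] P. H. Baxendale, Probab. Theory Relat. Fields **81**, 521 (1989). The idea goes back to Furstenberg.

[11] T. J. Lyons and W. Zheng, Astérisque **157–158**, 249 (1988).

[12] U. Seifert, Phys. Rev. Lett. **95**, 040602 (2005).

[13] J. Moser, Commun. Pure Appl. Math. **14**, 577 (1961).

[14] S. Elesaely, D. P. Herzog and K. L. Liss, arXiv:2509.02448.

[15] U. Krengel, *Ergodic Theorems* (de Gruyter, Berlin, 1985), Sec. 3.4, the stochastic ergodic theorem.

[16] J. Pöschel, Commun. Pure Appl. Math. **35**, 653 (1982).

[17] U. Dressler, Phys. Rev. A **38**, 2103 (1988).
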